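\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rkn}{\mathrm{rk}\,N}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\im}{\mathfrak{Im}\,}
\newcommand{\Alog}{\mathcal{A}_{\log}}
\newcommand{\Ntrop}{N^{\partial,\mathrm{trop}}_{\Delta_\mathrm{trop},\omega}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
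\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newenvironment{rem}{\begin{remark}}{\hfill$\blacklozenge$\end{remark}}
\newenvironment{expl}{\begin{example}}{\hfill$\lozenge$\end{example}}

\keywords{Enumerative geometry, refined invariants, mapping degree}

\begin{document}

\title[A short proof of refined invariance]{A short proof of refined invariance for oriented real rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Blomme proved that a signed count of oriented real rational curves in a toric variety, refined by their \textit{quantum index}, is independent of the constraints. We give a short proof which needs no analysis of reducible curves. For real constraints, the count is a sum of degrees of piecewise linear maps, and a small change of coefficients makes these maps proper. Complex constraints are then removed one at a time by following a compact one-dimensional family of solutions. The same argument identifies the count with the tropical refined invariant, without a correspondence theorem.
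\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting and earlier work}

Let $N$ be a lattice with dual $M$, let $\omega\in\Lambda^2M$ be a $2$-form, and let $\Delta\subset N$ be a family of primitive vectors adding up to $0$. The curves of this paper are the oriented real rational curves of degree $2\Delta$ whose real part lies in the positive orthant of $N\otimes\CC^*$. They meet the toric boundary at $R+1$ real points $p_0,\dots,p_R$ and at $S$ conjugate pairs of points. The \textit{$\omega$-problem} prescribes the image of $p_0$ and, at every other boundary point, the value of the monomial $\iota_n\omega$, where $n\in\Delta$ is the vector attached to the point.

\medskip

For $\rkn=2$, G.~Mikhalkin \cite{mikhalkin} showed that a signed count of the solutions, sorted by the area of their amoeba, is invariant. For $S=0$ he identified it with a tropical count weighted by the multiplicities of F.~Block and L.~G\"ottsche \cite{BG}. T.~Blomme \cite{blommeII,blommeGT} extended the identification to complex constraints. Still for surfaces, I.~Itenberg and E.~Shustin \cite{IS1,IS2} obtained invariants in genus $1$ and $2$ and compared two sign rules. In arbitrary rank, the tropical invariants are due to T.~Mandel \cite{mandel} and Blomme \cite{blommetrop}, and the real invariants to Blomme \cite{blomme}. We know of no other proof of their invariance in this generality than the one in \cite{blomme}.

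\subsection{Quantum indices and invariance result}

The \textit{quantum index} is a discrete quantity extracted from the signed area of the amoeba. It lies in $\Lambda^2N$ if $S=0$ and is a number otherwise. Let $R_{\Delta,\omega}(P,\mu)$ be the Laurent polynomial in $q$ whose coefficients are the signed numbers of solutions of each quantum index, for the constraints $(P,\mu)$. As in \cite{blomme}, we assume that $\omega$ does not vanish at a non-flat vertex of a trivalent tropical curve. This is condition \eqref{G} below. We reprove the main theorem of \cite{blomme}, for all $R$, $S$ and $\rkn$.

\begin{theom}[\ref{thm invariance}]
All generic constraints $(P,\mu)$ give the same polynomial $R_{\Delta,\omega}(P,\mu)$.
\end{theom}

The proof also expresses this polynomial through the tropical invariant $\Ntrop$.

\begin{theom}[\ref{thm value}]
With a suitable orientation of the space of constraints, $R_{\Delta,\omega}(q^{1/4})$ equals $\Ntrop$ if $S=0$, and $2^S(q-q^{-1})^{-S}\langle\frac{\omega}{2},\Ntrop\rangle$ otherwise.
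\end{theom}

\begin{rem}
For $S\neq0$, we normalize the index so that squaring a curve multiplies it by $4$, as indicated in the introduction of \cite{blomme}. Remark \ref{rem conventions} gives the count for other normalizations. It also explains the factor $2^S$, which appears in the planar formula of \cite{blommeII} but not in the formula stated in \cite{blomme}.
\end{rem}

\subsection{Method of proof}

The proof in \cite{blomme} follows the solutions across the walls where they become reducible. It uses charts near the reducible curves, a hypersurface swept out by one of their components, its characteristic foliation, and a comparison of limit Jacobians with intersection indices. The computation is written for $S=0$, and the case $S\neq0$ is described as similar but more technical. We replace all this by three observations.
\begin{itemize}[label=$\circ$]
\item The real parts of the constraints define a map which is proper over the complement of finitely many \textit{linear} hyperplanes.
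\item If $S=0$, we can therefore send the constraints to infinity along a ray, where the equations become piecewise linear. A small perturbation of their coefficients leaves the count unchanged. The perturbed maps are proper everywhere, so they have a degree.
\item If $S\neq0$, freeing the argument of one complex constraint gives a compact curve of solutions. Its ends solve the problem in which the corresponding conjugate pair is merged into a real point. A telescoping sum relates the two counts.
\end{itemize}
From differential topology we use only Sard's theorem, the classification of compact $1$-manifolds \cite{milnor} and the basic properties of the mapping degree \cite[VIII.4]{dold}. No result on refined invariants is assumed.

\medskip

Several ingredients come from earlier work. The area formula in Proposition \ref{prop area} is Blomme's \cite{blommeII}; we rederive it by residues. The product obtained by summing over the planar structures of a tree appears in \cite{mikhalkin,blomme}, and the determinant in Lemma \ref{lem trees} is the simplest case of the pruning in \cite{blomme}. Passing from sums to maxima is the usual dequantization \cite{viro}. Signed sums over orderings of points on a line, for a different interaction, occur in the Coulomb branch formula of J.~Manschot, B.~Pioline and A.~Sen \cite{MPS}, which is studied by deformation in \cite{sen}. We borrow the perturbation of the antisymmetric matrix from the flow tree formula of S.~Alexandrov and Pioline \cite{AP}, proved by H.~Arg\"uz and P.~Bousseau \cite{AB}. To our knowledge, the use of these ideas for the present theorem and the treatment of complex constraints are new.

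\medskip

Section \ref{sec index} defines and computes the quantum index. Section \ref{sec problem} sets up the count and states the theorems. Section \ref{sec ingredients} contains three preparatory statements, and Section \ref{sec proof} completes the proof.

\section{Quantum index of a real rational curve}
\label{sec index}

\subsection{Setting and definition}

Put $\nu=R+S\geqslant2$ and $I=\{1,\dots,\nu\}$. The family $\Delta$ consists of $n_0,\dots,n_R$, taken once, and of $n_{R+1},\dots,n_\nu$, taken twice. Set
$$v_j=n_j\quad(1\leqslant j\leqslant R),\qquad v_j=2n_j\quad(j>R).$$
For any family $(x_j)_{j\in I}$ and any $A\subset I$, we write $x_A=\sum_{j\in A}x_j$. Thus $v_I=-n_0$. Since $n_0$ is primitive, $R\geqslant1$.

\medskip

A curve has real marked points $p_0,\dots,p_R$ and conjugate marked points $p_j^\pm$ for $j>R$. Its orientation is the choice of a half of $\CC P^1\setminus\RR P^1$. Take a real coordinate $y$ in which $p_0=\infty$ and the chosen half is the upper half-plane $\HH$. Let $z_j$ be the coordinate of $p_j$ if $j\leqslant R$, and of the point $p_j^\pm$ lying in $\HH$ if $j>R$. Let $J=\{j:p_j^-\in\HH\}$. The curve is then
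$$f(y)=e^\xi\prod_{j\in I}Q_j(y)^{v_j}\in N\otimes\CC^*,\qquad Q_j(y)=(y-z_j)(y-\overline{z}_j),\quad \xi\in N_\RR.$$
The logarithm of the monomial $\iota_{n_j}\omega$ at $f(z_j)$ is
\begin{equation}\label{eq moment}
\omega(n_j,\xi)+\sum_{l\neq j}\omega(n_j,v_l)\log Q_l(z_j).
\end{equation}
Its imaginary part is denoted by $\psi_j(z)\in\TT=\RR/2\pi\ZZ$. It vanishes whenever $z_j$ is real. Non-zero elements of $\TT$ are always represented in $]0;2\pi[$.

\begin{defi}\label{def index}
The \textit{log-area} of $f$ for a $2$-form $\varpi$ is $\Alog(f,\varpi)=\int_\HH(\log|f|)^*\varpi$.
\begin{itemize}[label=$\circ$]
\item If $S=0$, the quantum index is the bivector $h$ with $\Alog(f,\varpi)=\frac{\pi^2}{2}\varpi(h)$ for all $\varpi$.
\item If $S\neq0$ and $\psi_j\neq0$ for all $j>R$, the quantum index is
$$k=\frac{1}{\pi^2}\Alog(f,\omega)-4\sum_{j>R}\Big(\frac{\psi_j}{\pi}-1\Big).$$
\end{itemize}
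\end{defi}

\begin{rem}\label{rem sawtooth}
Let $\beta$ be the $\pi$-periodic function equal to $2x/\pi-1$ on $]0;\pi[$. For a curve of degree $\Delta$, the index of \cite{blomme} is $\Alog/\pi^2$ minus the values of $\beta$ at the arguments of the complex boundary points in $\HH$. Our curve $f$ is the square of a real curve of degree $\Delta$, with log-area $\frac14\Alog(f,\omega)$ and arguments $\psi_j/2$ modulo $\pi$. So $k$ is four times the index of that curve.
\end{rem}

\subsection{Computation}

We shall let complex points reach the real line. For $0\leqslant s\leqslant S$, let $\Conf_s$ be the space of families $(z_j)_{j\in I}$ of distinct points of $\HH\cup\RR$, with $z_j$ real unless $R<j\leqslant R+s$, taken modulo real translations. Then $\Conf_0\subset\dots\subset\Conf_S$ are closed inclusions, and our curves give the interior points of $\Conf_S$. The $\psi_j$ are smooth on $\Conf_S$, and so are
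$$d_{jl}=|z_j-z_l|\,|z_j-\overline{z}_l|=|Q_l(z_j)|,\qquad \phi_{jl}=\arg\frac{z_j-\overline{z}_l}{i}\in\Big[-\frac\pi2;\frac\pi2\Big]\qquad(j\neq l).$$
Note that $d_{jl}=d_{lj}$ and $\phi_{jl}=-\phi_{lj}$. Define
$$h(z)=\frac8\pi\sum_{j<l}\phi_{jl}\,v_j\wedge v_l\in\Lambda^2N_\RR.$$
On the component $z_{\gamma(1)}<\dots<z_{\gamma(\nu)}$ of $\Conf_0$, where $\gamma$ is a permutation, this is the constant
$$h_\gamma=4\sum_{r<t}v_{\gamma(r)}\wedge v_{\gamma(t)}.$$

\begin{prop}\label{prop area}
Every curve satisfies $\Alog(f,\varpi)=\frac{\pi^2}{2}\varpi(h(z))$. Moreover, on all of $\Conf_S$,
\begin{equation}\label{eq congruence}
\frac12\omega(h(z))\equiv\frac4\pi\sum_{j\in I}\psi_j(z)\pmod 2.
\end{equation}
\end{prop}

\begin{proof}
The first claim amounts to $\int_\HH d\log|Q_j|\wedge d\log|Q_l|=4\pi\phi_{jl}$. Locally uniformly in $z$, the integrand is $O(|y-z_j|^{-1}|y-z_l|^{-1})$, and $O(|y|^{-3})$ at infinity. So the integral is continuous in $z$, and we may assume $z_j,z_l\in\HH$. Apply Stokes' formula to $\log|Q_j|\,d\log|Q_l|$ on a half-disc of radius $r$, with small discs around $z_j$ and $z_l$ removed. The circular parts of the boundary contribute nothing in the limit, which leaves $\lim_{r\to\infty}\int_{-r}^r\log Q_j\,d\log Q_l$. On $\RR$ we have $\log Q_j=2\,\re g$, where $g(y)=\log\frac{y-\overline{z}_j}{i}$ is the principal logarithm, holomorphic on $\HH$. On the half-circle $y=re^{it}$ we have $g=\log r+i(t-\frac\pi2)+O(1/r)$, so the residue theorem gives
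$$\int_{-r}^r g\,\frac{dQ_l}{Q_l}=2i\pi g(z_l)-2i\pi\log r+o(1).$$
Twice the real part tends to $-4\pi\phi_{lj}=4\pi\phi_{jl}$.

For the second claim, observe that $Q_l(z_j)/Q_j(z_l)=-e^{2i\phi_{jl}}$. Hence, modulo $\pi$,
\[2\sum_j\psi_j\equiv\sum_{j\neq l}\omega(v_j,v_l)\arg Q_l(z_j)\equiv2\sum_{j<l}\omega(v_j,v_l)\phi_{jl}=\frac\pi4\omega(h).\qedhere\]
\end{proof}

\section{The $\omega$-problem and its refined count}
\label{sec problem}

\subsection{Enumerative problem}

We assume throughout that $\iota_{n_0}\omega\neq0$ and that, for disjoint $A,B\subset I$,
\begin{equation}\tag{G}\label{G}
\omega(v_A,v_B)=0\ \Longrightarrow\ v_A\wedge v_B=0.
\end{equation}
For $A,B$ non-empty, the pairs $(v_A,v_B)$ are the pairs of outgoing slopes at the vertices of trivalent rational tropical curves of degree $\Delta_\mathrm{trop}=(n_0,v_1,\dots,v_\nu)$, rooted at $n_0$. So \eqref{G} is the genericity assumption stated in the introduction of \cite{blomme}. It allows repeated vectors and vanishing partial sums.

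\medskip

Choose $m_1,\dots,m_{\rkn-2}\in M$ which form with $\iota_{n_0}\omega$ a basis of $n_0^\perp\otimes\RR$. The evaluation map is
$$\ev:f\longmapsto(P,\mu)\in X=\RR^{\rkn-2}\times\RR^R\times(\CC/2i\pi\ZZ)^S.$$
Here $P_r=\langle m_r,\xi\rangle$ is the logarithm of the monomial $m_r$ at $p_0$, and $\mu_j$ is the logarithm of $\iota_{n_j}\omega$ at $p_j$ or $p_j^+$. Thus $\mu_j$ is \eqref{eq moment} if $j\notin J$, and its conjugate if $j\in J$.

\medskip

We use other coordinates on $X$. Fix a complement $W$ of $\RR n_0$ in $N_\RR$, and let $H=\{c\in\RR^I:c_I=0\}$. Given $(P,\mu)$, put $b_j=\mu_j$ for $j\leqslant R$, and $b_j=2\,\re\mu_j$, $\theta_j=\im\mu_j$ for $j>R$. There is a unique $\xi\in W$ with $\langle m_r,\xi\rangle=P_r$ for all $r$ and $\omega(v_I,\xi)=b_I$. Setting $c_j=b_j-\omega(v_j,\xi)$, we get an isomorphism
$$X\longrightarrow W\times H\times\TT^S,\qquad(P,\mu)\longmapsto(\xi,c,\theta).$$

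\begin{defi}
A \textit{wall} is a subset $\{c_A=\rho c_B\}$ of $H$, where $\emptyset\neq A\subsetneq B\subset I$, $v_B\neq0$ and $v_A=\rho v_B$. The constraints $(P,\mu)$ are \textit{generic} if they form a regular value of $\ev$, if $c$ lies on no wall, and if no $\theta_j$ is zero.
\end{defi}

The form $c_A-\rho c_B$ has different coefficients on $A$ and on $B\setminus A$, so it is non-zero on $H$. The walls are therefore linear hyperplanes, finite in number, and almost all constraints are generic.

\subsection{Invariance result}

We recall the signs of \cite{blomme}. A component $\MM(\gamma,J)$ of the moduli space of oriented marked curves is given by $J$ and by the order $z_{\gamma(1)}<\dots<z_{\gamma(R)}$ of the real points. Consider the list
\begin{equation}\label{eq list}
(z_{\gamma(1)},\dots,z_{\gamma(R)},z_{R+1},\dots,z_\nu).
\end{equation}
If $S=0$, normalize $y$ so that its first and last entries are $0$ and $1$. If $S\neq0$, normalize $y$ so that $z_{R+1}=i$. The other entries are coordinates on $\MM(\gamma,J)$. Let $\oo^{\gamma,J}$ be the orientation they define, multiplied by $(-1)^R$ if $S\neq0$. Fix orientations $\oo(N)$ and $\oo(X)$. The sign of $f\in N_\RR\times\MM(\gamma,J)$ is
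$$\sigma(f)=\varepsilon(\gamma)(-1)^{|J|}\sgn\det d_f\ev,$$
where $\varepsilon$ is the signature and the determinant is taken for $\oo(N)\oo^{\gamma,J}$ and $\oo(X)$. The refined count is
$$R_{\Delta,\omega}(P,\mu)=\sum_{f\in\ev^{-1}(P,\mu)}\sigma(f)q^{h(f)}\in\ZZ[\Lambda^2N]$$
if $S=0$, and the same sum with $k(f)$ in place of $h(f)$ if $S\neq0$.

\begin{theo}[Blomme \cite{blomme}]\label{thm invariance}
For generic $(P,\mu)$ the set $\ev^{-1}(P,\mu)$ is finite, and all generic $(P,\mu)$ give the same polynomial $R_{\Delta,\omega}=R_{\Delta,\omega}(P,\mu)$.
\end{theo}

\subsection{Tropical value of the invariant}

By a \textit{tree} $\Gamma$ we mean a rooted binary tree with leaves labelled by $I$. It has $\nu-1$ inner vertices. For such a vertex $w$, let $A_w,B_w\subset I$ be the sets of leaves of its two branches. The nearest common ancestor of $j$ and $l$ is written $j\vee l$. Let $K_\Gamma$ be the cone of real families $(u_w)$ with $u_w\leqslant u_{w'}$ whenever $w'$ is an ancestor of $w$.

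For any real antisymmetric matrix $a=(a_{jl})_{j,l\in I}$, put $a_{AB}=\sum_{j\in A,l\in B}a_{jl}$. Define a linear map $L_\Gamma^a:\RR^{\nu-1}\to H$ and a multiplicity by
$$L^a_\Gamma(u)_j=\sum_{l\neq j}a_{jl}u_{j\vee l},\qquad m_\Gamma^a=\prod_w\sgn(a_{A_wB_w})\big(q^{v_{A_w}\wedge v_{B_w}}-q^{-v_{A_w}\wedge v_{B_w}}\big).$$
The exponents do not depend on $a$. For $c\in H$, set
$$\NN^a(c)=\sum_{\Gamma\,:\,c\in L_\Gamma^a(K_\Gamma)}m_\Gamma^a\in\ZZ[\Lambda^2N].$$
We call $c$ \textit{$a$-generic} if it lies in no $L_\Gamma^a(\partial K_\Gamma)$ and in the image of no singular $L^a_\Gamma$. This is an open and dense condition. We write $a=\omega$ for the matrix $(\omega(v_j,v_l))$.

\begin{rem}
Given $u\in K_\Gamma$, place the vertex $w$ at $-\xi-\sum_lu_{w\vee l}v_l$. This parametrizes the tropical curves of type $\Gamma$ and degree $\Delta_\mathrm{trop}$ whose root end lies on $-\xi+\RR n_0$. The equation $L^\omega_\Gamma(u)=c$ says that each end $j$ lies in the hyperplane $\omega(v_j,\cdot)=-b_j$. So $\NN^\omega(c)$ is the refined tropical count of \cite{blommetrop,blomme}.
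\end{rem}

\begin{theo}\label{thm value}
All $\omega$-generic $c$ give the same polynomial $\Ntrop=\NN^\omega(c)$. For one of the two orientations of $X$, the following holds.
\begin{itemize}[label=$\circ$]
\item If $S=0$, then $R_{\Delta,\omega}(q^{1/4})=\Ntrop$.
\item If $S\neq0$, and $\langle\frac\omega2,\cdot\rangle$ means applying $\frac\omega2$ to the exponents, then
$$R_{\Delta,\omega}(q^{1/4})=\frac{2^S}{(q-q^{-1})^S}\Big\langle\frac\omega2,\Ntrop\Big\rangle.$$
\end{itemize}
\end{theo}

\section{Ingredients for the proof}
\label{sec ingredients}

We use two facts about a continuous map $G$ between oriented manifolds of equal dimension. First, if $G$ is proper over a connected open set, the degree $\deg(G,c)$ is the same at all points $c$ of that set; at a regular value it is the signed number of preimages. Second, $\deg(G,c)$ is unchanged by a homotopy during which the preimages of $c$ stay in a compact set.

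\subsection{Compactness}

Define $F:\Conf_S\to H$ by
$$F_j(z)=\sum_{l\neq j}\omega(v_j,v_l)\log d_{jl}.$$

\begin{prop}\label{prop proper}
The map $F$ is proper over the complement of the walls.
\end{prop}

\begin{proof}
Consider a sequence in $\Conf_S$ along which $F\to c$. We show that it has a convergent subsequence or that $c$ lies on a wall. We may assume that the $d_{jl}$ and all their ratios converge in $[0;\infty]$. If every $d_{jl}$ has a finite non-zero limit, translate the real point $z_1$ to $0$. Then $|z_j|^2=d_{1j}$ is bounded, and a subsequence converges in $\Conf_S$. So suppose that some $d_{jl}$ tends to $0$ or $\infty$.

\medskip

We first note that
\begin{equation}\label{eq scales}
d_{jj'}=o(d_{jl})\ \Longrightarrow\ d_{j'l}/d_{jl}\to1.
\end{equation}
Indeed, $\max(|z_j-z_l|,\im z_j)\leqslant|z_j-\overline{z}_l|\leqslant|z_j-z_l|+2\,\im z_j$. So $d_{jl}$ is within a factor $2$ of $|z_j-z_l|(|z_j-z_l|+\im z_j)$, and likewise for $d_{jj'}$. The hypothesis thus makes $|z_j-z_{j'}|$ negligible compared to $|z_j-z_l|$, hence also to $|z_j-\overline{z}_l|$, which gives \eqref{eq scales}. It follows that ``$d_{jl}=o(\delta)$'' is an equivalence relation on $I$ for any positive sequence $\delta$, with the convention $d_{jj}=0$.

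\medskip

If some $d_{jl}$ tends to $\infty$, take $B=I$. Otherwise, take for $B$ a class of the relation $d_{jl}\to0$ with at least two elements. In both cases $\delta=\max_{j,l\in B}d_{jl}$ satisfies $|\log\delta|\to\infty$. Split $B$ into the classes $B_1,B_2,\dots$ of the relation $d_{jl}=o(\delta)$. There are at least two of them. By \eqref{eq scales}, there are constants $\lambda_l$ and $\lambda_{rt}=\lambda_{tr}$ such that, for $j\in B_r$,
$$\log d_{jl}=\begin{cases}\lambda_l+o(1)&\text{if }l\notin B,\\ \log\delta+\lambda_{rt}+o(1)&\text{if }l\in B_t,\ t\neq r.\end{cases}$$
Put $x=\sum_{l\notin B}\lambda_lv_l$ and add the $F_j$ for $j\in B_r$. The terms internal to $B_r$ cancel, and we get
\begin{equation}\label{eq cluster}
c_{B_r}=\omega(v_{B_r},v_B)\log\delta+\omega(v_{B_r},x)+\sum_{t\neq r}\omega(v_{B_r},v_{B_t})\lambda_{rt}+o(1).
\end{equation}
Summing over $r$ gives $c_B=\omega(v_B,x)$. If $v_B=0$, then $c_B=0$, which is the wall attached to $B\subsetneq I$ and $\rho=0$.

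Suppose $v_B\neq0$. As $\log\delta$ is unbounded, \eqref{eq cluster} forces $\omega(v_{B_r},v_B)=0$ for all $r$. Condition \eqref{G}, applied to $B_r$ and $B\setminus B_r$, gives $v_{B_r}=\rho_rv_B$ for some $\rho_r$. The last sum in \eqref{eq cluster} then vanishes, and $c_{B_1}=\omega(v_{B_1},x)=\rho_1c_B$. This is again a wall.
\end{proof}

\subsection{Orientations}

Orient $\RR^I/\RR(1,\dots,1)$ by the gaps $x_{t+1}-x_t$, and $H$ by the partial sums $c_1+\dots+c_t$, for $1\leqslant t<\nu$. A permutation of $I$ multiplies each of these orientations by its signature. Orient $\Conf_s$ by $(\re z,-\im z_{R+1},\dots,-\im z_{R+s})$, and consider
$$\Phi_s=(F,\psi_{R+1},\dots,\psi_{R+s}):\Conf_s\longrightarrow H\times\TT^s.$$
Call $(c,\theta)$ a \textit{good value} of $\Phi_s$ if it is a regular value, $c$ lies on no wall, and no $\theta_j$ is zero. Its fibre lies in the interior of $\Conf_s$, and is finite by Proposition \ref{prop proper}. Set
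$$D_s(c,\theta)=\sum_{z\in\Phi_s^{-1}(c,\theta)}\sgn(\det d_z\Phi_s)\,q^{k_s(z)},\qquad k_s=\frac12\omega(h)-4\sum_{j=R+1}^{R+s}\Big(\frac{\psi_j}{\pi}-1\Big).$$
By \eqref{eq congruence}, $k_s$ is an integer. For $s=0$, let $D(c)\in\ZZ[\Lambda^2N]$ be the same sum with exponents $h(z)$, so that $D_0=\langle\frac\omega2,D\rangle$.

Almost all values are good. By properness, $\Phi_s$ is a finite covering over a neighbourhood of a good value. So good values form an open set, on which $D_s$ and $D$ are locally constant.

\begin{lem}\label{lem signs}
Let $\theta^J$ be obtained from $\theta$ by negating the $\theta_j$ with $j\in J$. If $(P,\mu)$ is generic, every $(c,\theta^J)$ is a good value of $\Phi_S$. For one of the two orientations of $X$, and all generic $(P,\mu)$,
$$R_{\Delta,\omega}(P,\mu)=\begin{cases}D(c)&\text{if }S=0,\\ \sum_JD_S(c,\theta^J)&\text{if }S\neq0.\end{cases}$$
\end{lem}

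\begin{proof}
The change of coordinate $y\mapsto\lambda y+\tau$, with $\lambda>0$, sends $(\xi,z)$ to $(\xi+2(\log\lambda)n_0,\lambda z+\tau)$. A unique $\lambda$ brings $\xi$ into $W$. So the curves with a given $J$ are parametrized by the interior of $W\times\Conf_S$. By \eqref{eq moment} we have $b_j=\omega(v_j,\xi)+F_j(z)$, and therefore
$$\ev(\xi,z)=\big(\xi,F(z),\psi(z)^J\big)\in W\times H\times\TT^S.$$
This matches the solutions on both sides, and Proposition \ref{prop area} matches the exponents.

The lists \eqref{eq list} range over a connected set, which is the same for all $(\gamma,J)$. The definition of $\oo(N)\oo^{\gamma,J}$ and the normalization $\xi\in W$ involve only $\xi$ and this list. Hence, up to one global sign, $\oo(N)\oo^{\gamma,J}$ is the orientation of $W\times\Conf_S$ with the real points renumbered by $\gamma$. The renumbering contributes $\varepsilon(\gamma)$ to the Jacobian, and $\psi\mapsto\psi^J$ contributes $(-1)^{|J|}$. These cancel the two factors in the definition of $\sigma$. So $\sigma=\sgn\det d\Phi_S$ up to a global sign, which we absorb in $\oo(X)$.
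\end{proof}

\subsection{Piecewise linear maps}

For a permutation $\gamma$ of $I$ and an antisymmetric matrix $a$, define $T_\gamma^a:\RR^{\nu-1}\to H$ by
$$T^a_\gamma(u)_j=\sum_{l\neq j}a_{jl}\,u_{jl},\qquad u_{\gamma(r)\gamma(t)}=u_{\gamma(t)\gamma(r)}=\max(u_r,\dots,u_{t-1})\quad(r<t).$$

\begin{lem}\label{lem trees}
The map $L_\Gamma^a$ is invertible if and only if no $a_{A_wB_w}$ vanishes. For $a$-generic $c$,
$$\NN^a(c)=\sum_\gamma\deg(T_\gamma^a,c)\,q^{h_\gamma/4}.$$
\end{lem}

\begin{proof}
Draw $\Gamma$ in the plane, with $A_w$ to the left of $B_w$ at each vertex, and let $\gamma(1),\dots,\gamma(\nu)$ be the resulting order of the leaves. Giving the number $t$ to the vertex $\gamma(t)\vee\gamma(t+1)$ places $K_\Gamma$ in the domain of $T^a_\gamma$, and $T_\gamma^a=L_\Gamma^a$ on this cone. For fixed $\gamma$, the cones of the planar trees cover $\RR^{\nu-1}$ and have disjoint interiors: the largest coordinate of $u$ determines the root, and one repeats this on either side of it.

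Orient $H$ by the sums $c_{\gamma(1)}+\dots+c_{\gamma(t)}$; this is the orientation used for $\deg(T^a_\gamma,c)$. If $w$ has number $t$, then $c_{A_w}$ is the $t$-th sum minus an earlier, possibly empty, one. So passing to the coordinates $c_{A_w}$ has determinant $1$. By antisymmetry, for $c=L^a_\Gamma(u)$,
$$c_{A_w}=a_{A_wB_w}u_w+(\text{terms in the }u_{w'}\text{ with }w'\text{ a strict ancestor of }w).$$
This system is triangular, so $\det L_\Gamma^a=\prod_wa_{A_wB_w}$.

Each pair of leaves is separated at exactly one vertex, so $h_\gamma/4=\sum_wv_{A_w}\wedge v_{B_w}$. A planar tree with $c\in L^a_\Gamma(K_\Gamma)$ thus contributes $\prod_w\sgn(a_{A_wB_w})q^{v_{A_w}\wedge v_{B_w}}$ to the right-hand side. The condition $c\in L_\Gamma^a(K_\Gamma)$ does not depend on the drawing. Summing over the two orders of the branches at each vertex gives $m_\Gamma^a$.
\end{proof}

\section{Proof of refined invariance}
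\label{sec proof}

\begin{proof}[Proof of Theorems \ref{thm invariance} and \ref{thm value}]
We treat in turn the piecewise linear count, the real configurations and the complex points.

\medskip

\noindent\textit{Step 1: $\NN^\omega(c)$ is the same for all $\omega$-generic $c$.}
We claim that $\NN^a(c')$ is constant for $(a,c')$ near $(\omega,c)$. Consider a tree $\Gamma$. If $\omega(v_{A_w},v_{B_w})=0$ at some vertex, then $v_{A_w}\wedge v_{B_w}=0$ by \eqref{G}, so $m_\Gamma^a=0$ for every $a$. Otherwise $L_\Gamma^\omega$ is invertible and $(L^\omega_\Gamma)^{-1}(c)\notin\partial K_\Gamma$. In that case neither $m_\Gamma^a$ nor the condition $c'\in L_\Gamma^a(K_\Gamma)$ changes near $(\omega,c)$. This proves the claim.

Now take two $\omega$-generic points $c^1$ and $c^2$. Choose $a$ close to $\omega$ such that $a_{AB}\neq0$ for all disjoint non-empty $A,B$. Then choose $a$-generic points $\tilde c^1,\tilde c^2$ close to $c^1,c^2$. Each $T_\gamma^a$ agrees with an invertible linear map on each of finitely many closed cones covering $\RR^{\nu-1}$. It is therefore proper, and has the same degree at all points of $H$. By the claim and Lemma \ref{lem trees},
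$$\NN^\omega(c^1)=\NN^a(\tilde c^1)=\NN^a(\tilde c^2)=\NN^\omega(c^2).$$

\medskip

\noindent\textit{Step 2: $D(c)=\Ntrop(q^4)$ at every good value $c$ of $\Phi_0$.}
As $D$ is locally constant, we may assume that $c$ is $\omega$-generic. The coordinates $u_t=2\log(z_{\gamma(t+1)}-z_{\gamma(t)})$ identify the component $z_{\gamma(1)}<\dots<z_{\gamma(\nu)}$ of $\Conf_0$ with $\RR^{\nu-1}$. Let $F_\gamma:\RR^{\nu-1}\to H$ be the restriction of $F$, with $H$ oriented as in Lemma \ref{lem trees}. The orientations of the source and of the target have both changed by $\varepsilon(\gamma)$, so
$$D(c)=\sum_\gamma\deg(F_\gamma,c)\,q^{h_\gamma}.$$
By Lemma \ref{lem trees}, it suffices to show that $F_\gamma$ and $T=T_\gamma^\omega$ have the same degree at $c$.

A sum of gaps lies between the largest of them and $\nu$ times the largest. Hence $0\leqslant\log d_{jl}-u_{jl}\leqslant2\log\nu$, and $|F_\gamma-T|$ is bounded by a constant $C$. For $\lambda>0$, put $G_\lambda(u)=F_\gamma(\lambda u)/\lambda$. As $T$ is homogeneous, $|G_\lambda-T|\leqslant C/\lambda$. The walls are linear, so the ray $\RR_{>0}\,c$ meets none of them. Proposition \ref{prop proper} then gives
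$$\deg(F_\gamma,c)=\deg(F_\gamma,\lambda c)=\deg(G_\lambda,c).$$
Let $U$ be a closed ball of $\omega$-generic points centred at $c$. It misses the images of the singular $L^\omega_\Gamma$, so $T^{-1}(U)$ is compact. If $C/\lambda$ is smaller than the radius of $U$, the preimages of $c$ stay in $T^{-1}(U)$ during the linear homotopy from $G_\lambda$ to $T$. Thus $\deg(G_\lambda,c)=\deg(T,c)$.

\medskip

\noindent\textit{Step 3: for $1\leqslant s\leqslant S$ and almost all $(c,\theta)$,}
\begin{equation}\label{eq recursion}
(q^4-q^{-4})\,D_s(c,\theta)=D_{s-1}(c,\theta'),
\end{equation}
\textit{where $\theta'$ is $\theta$ without its last coordinate.}
Let $j=R+s$, and write $\Phi_s=(G,\psi_j)$, so that $G$ restricts to $\Phi_{s-1}$ on $\Conf_{s-1}$. We work on the open subset of $\Conf_s$ where $\psi_{R+1},\dots,\psi_{j-1}$ are non-zero. It is a manifold with boundary $\{\im z_j=0\}$. By Sard's theorem, we may assume that $(c,\theta)$ and $(c,\theta')$ are good, and that $(c,\theta')$ is a regular value of $G$. Then $Y=G^{-1}(c,\theta')$ is a $1$-manifold with boundary $\Phi_{s-1}^{-1}(c,\theta')$. It is compact by Proposition \ref{prop proper}.

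Orient $Y$ so that, for any function $g$, the derivative of $g$ along $Y$ has the sign of $\det d(G,g)$. Taking $g=\psi_j$ shows that $D_s$ counts the crossings of $\psi_j$ through $\theta_j$, each with its direction. Taking $g=-\im z_j$ shows that $D_{s-1}$ counts the final point of each arc of $Y$ with sign $+$ and its initial point with sign $-$.

The function
$$\kappa=\frac12\omega(h)-4\sum_{R<l<j}\Big(\frac{\theta_l}{\pi}-1\Big)$$
is continuous on $Y$ and equals $k_{s-1}$ on $\partial Y$. Travel once along a component of $Y$, and lift $\psi_j$ to a continuous real function $\tilde\psi$. By \eqref{eq congruence}, $\kappa=\kappa_0+4\tilde\psi/\pi$ for a constant $\kappa_0$. At every crossing of the level $\tilde\psi=\theta_j+2\pi e$, with $e\in\ZZ$, we therefore have
$$k_s=\kappa_0+8e+4.$$
\begin{itemize}[label=$\circ$]
\item On a circle, $\kappa$ returns to its initial value, hence so does $\tilde\psi$. The crossings of each level cancel, and the circle contributes $0$ to both sides of \eqref{eq recursion}.
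\item On an arc, $z_j$ is real at both ends, so $\tilde\psi$ runs from $2\pi e_0$ to $2\pi e_1$ with $e_0,e_1\in\ZZ$. The signed number of crossings of level $e$ is $1$ if $e_0\leqslant e<e_1$, is $-1$ if $e_1\leqslant e<e_0$, and is $0$ otherwise. The contribution of the arc to the left-hand side of \eqref{eq recursion} telescopes to $q^{\kappa_0+8e_1}-q^{\kappa_0+8e_0}$. This is its contribution to the right-hand side.
\end{itemize}
This proves \eqref{eq recursion}.

\medskip

By Steps 2 and 3, the equality
\begin{equation}\label{eq final}
D_S(c,\theta)=(q^4-q^{-4})^{-S}\Big\langle\frac\omega2,\Ntrop\Big\rangle(q^4)
\end{equation}
holds almost everywhere. It then holds at every good value, since $D_S$ is locally constant there. Lemma \ref{lem signs} now gives both theorems, using Step 2 if $S=0$ and \eqref{eq final} if $S\neq0$.
\end{proof}

\begin{expl}
Take $R=S=1$ and $\omega(n_1,n_2)=p>0$, with $z_1=0$ and $z_2=re^{i\varphi}$, $0<\varphi<\pi$. The value of $c$ fixes $r$, while $\psi_2=-2p\varphi$ and $\frac12\omega(h)=4p-8p\varphi/\pi$. For each of the two sets $J$ there are $p$ solutions, all of the same sign, with indices $4p-4,4p-12,\dots,4-4p$. Hence $R_{\Delta,\omega}(q^{1/4})=2\frac{q^p-q^{-p}}{q-q^{-1}}$, in agreement with Theorem \ref{thm value}.
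\end{expl}

\begin{rem}\label{rem conventions}
By \eqref{eq final}, the curves with a given $J$ already have an invariant count, and it is the same for the $2^S$ sets $J$. This is the origin of the factor $2^S$. It also gives the count when the correction $\beta$ of Remark \ref{rem sawtooth} is applied to $f$ itself, for $\theta_j\notin\frac\pi2\ZZ$.

If each tangency point is counted twice, one subtracts $2\beta(\psi_j)$ instead of $4\beta(\psi_j/2)$. This shifts $k$ by $-2$ or $2$, according as $\psi_j<\pi$ or $\psi_j>\pi$. The factor $2^S$ in $R_{\Delta,\omega}(q)$ becomes $(q^2+q^{-2})^S$, and Theorem \ref{thm invariance} holds for this convention too.

If one subtracts $\beta(2\psi_j)$, the shift is $-3,-1,1,3$ on the four successive quadrants. The $j$-th factor $2$ becomes $q^3+q^{-3}$ if $\cos\theta_j>0$ and $q+q^{-1}$ if $\cos\theta_j<0$. For that convention the count depends on the constraints exactly through these explicit factors, so it is not the one to use in Theorem \ref{thm invariance}.
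\end{rem}

\end{document}
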